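\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{On the optimal number of convolutions needed for rational singularities}
\author{Claude}
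\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi:X\to V$ be a morphism from a smooth variety to an $m$-dimensional vector space in characteristic zero, which maps no component of $X$ into a hyperplane. Glazer and Hendel showed that high convolution powers of $\varphi$ are flat with reduced fibers of rational singularities, or (FRS). We find the optimal number of convolutions. If the order of contact with hyperplanes is at most $d$, then $m(d-1)+2$ factors suffice, except that $5$ are needed when $m=d=2$. One more factor makes the fibers terminal. The factors may be distinct and need not be dominant, $V$ may be replaced by any connected commutative algebraic group, and the bound is optimal for every such group and every $d\ge2$.

For an arbitrary connected algebraic group we prove an optimal bound in terms of log canonical thresholds of invariant one-forms. It shows that $md+1$ factors always suffice. We also show that the bound $m(d-1)+2$ can fail for non-commutative groups.
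\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A smooth measure on a curved submanifold of $\mathbb R^m$ is singular, but a high convolution power of it has a continuous density. How high this power must be depends on the order of contact of the submanifold with hyperplanes. We determine the exact form of this dependence for the algebro-geometric convolution proposed by Aizenbud and Avni. Throughout, $K$ is a field of characteristic zero.

\begin{defn}[\cite{AA16,GH19}]
The \emph{convolution} of morphisms $\varphi_i:X_i\to G$ to an algebraic group is
\[
\varphi_1*\dots*\varphi_n:X_1\times\dots\times X_n\to G,\qquad (x_1,\dots,x_n)\mapsto\varphi_1(x_1)\cdots\varphi_n(x_n).
\]
We write $\varphi^{*n}$ if all the factors equal $\varphi$. A morphism of smooth varieties is \emph{(FRS)} if it is flat and its geometric fibers are reduced with rational singularities.
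\end{defn}

Our starting point is the following theorem of Glazer and Hendel.

\begin{thm}[{\cite[Theorem 1.7]{GH19}}]\label{thm:GH}
Let $X$ be a smooth $K$-variety, and suppose that $\varphi:X\to\A^m$ maps no absolutely irreducible component of $X$ into an affine hyperplane. Then $\varphi^{*n}$ is (FRS) for all large $n$.
\end{thm}

The proof uses motivic integration and gives no explicit value of $n$. The next example shows what one can hope for.

\begin{example}\label{ex:basic}
Let $d\ge2$. The $n$-th convolution power of $u\mapsto u^d$ is (FRS) exactly when $n>d$. More generally, the $n$-th convolution power of
\begin{equation}\label{eq:extremal}
(u,y_2,\dots,y_m)\mapsto(u^d,u^{d-1}y_2,\dots,u^{d-1}y_m)
\end{equation}
is not (FRS) for $n\le m(d-1)+1$ (see Section \ref{sec:tight}).
\end{example}

We show that, with a single exception, no morphism with the same order of contact behaves worse.

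\subsection{Main results}
From now on $G$ is a connected algebraic $K$-group of dimension $m\ge1$, and the sources of all morphisms are smooth $K$-varieties. An \emph{invariant form} is a one-form on $G_{\overline K}$ which is left-invariant or right-invariant.

\begin{defn}
A morphism $\varphi:X\to G$ has \emph{contact order at most $d$} if $\varphi^*\omega\notin\m_x^d\,\Omega^1_{X,x}$ for every $x\in X(\overline K)$ and every non-zero invariant form $\omega$.
\end{defn}

For $G=\A^m$ this says that the pullback of a non-constant affine function vanishes to order at most $d$ at each point. By Noetherianity, the hypothesis of Theorem \ref{thm:GH} is equivalent to having finite contact order. Strongly dominant morphisms (those which are dominant on each absolutely irreducible component) have finite contact order for any $G$. For $d\ge2$ set
\[
N(m,d)=\begin{cases}m(d-1)+2&\text{if }(m,d)\ne(2,2),\\ 5&\text{if }(m,d)=(2,2).\end{cases}
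\]
For a normal local complete intersection $Z$, let $\mld(Z)$ be the infimum of the log discrepancies of divisors centered in the singular locus of $Z$. Then $Z$ has rational singularities if and only if $\mld(Z)\ge1$, and it is terminal if and only if $\mld(Z)\ge2$.

\begin{thm}\label{thm:main}
Let $G$ be commutative and let $d\ge2$.
\begin{enumerate}
\item If $\varphi_1,\dots,\varphi_n$ are morphisms to $G$ of contact order at most $d$ and $n\ge N(m,d)$, then $\varphi_1*\dots*\varphi_n$ is (FRS). Moreover, each geometric fiber $Z$ satisfies
\[
\mld(Z)\ge n-N(m,d)+1.
\]
In particular, the fibers are terminal if $n>N(m,d)$.
\item There are $N(m,d)-1$ morphisms to $G$ of contact order at most $d$ whose convolution is not (FRS). If $(m,d)\ne(2,2)$, they can all be taken equal to one dominant morphism $\varphi$, for which $\varphi^{*n}$ attains the bound on $\mld$ for every $n\ge N(m,d)$.
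\end{enumerate}
\end{thm}

For the powers of a polynomial map the exception disappears.

\begin{cor}\label{cor:poly}
Let $d\ge2$, and let $\varphi:\A^k\to\A^m$ be a polynomial map of degree at most $d$ whose image lies in no affine hyperplane. Then $\varphi^{*n}$ is (FRS) for all $n\ge m(d-1)+2$. For all $m$ and $d$, this is the best bound independent of $k$.
\end{cor}

We also obtain the best value of the constant $N(D)$ of \cite[Corollary 1.11]{GH19} for affine varieties.

\begin{cor}\label{cor:complexity}
Let $D\ge2$. Let $X_1,\dots,X_n\subseteq\A^D$ be smooth varieties defined by equations of degree at most $D$, and let $\varphi_i:X_i\to\A^m$ be strongly dominant morphisms given by polynomials of degree at most $D$. If $n>D^D$, then $\varphi_1*\dots*\varphi_n$ is (FRS). This can fail for $n=D^D$.
\end{cor}

For $d\ge3$, Theorem \ref{thm:main}(1) follows from a finer statement. Given a linear space $\Xi$ of invariant forms, let $\I_s(\varphi,\Xi)$ be the ideal sheaf generated by the coefficients of the forms $\varphi^*(\omega_1\wedge\dots\wedge\omega_s)$, with $\omega_j\in\Xi$. We denote log canonical thresholds by $\lct$.

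\begin{thm}\label{thm:fine}
Let $G$ be commutative, let $e_1,\dots,e_m\ge1$ be real numbers, and set $e=e_1+\dots+e_m$. Suppose that $\lct\I_1(\varphi_i,\Xi)\ge1/e_r$ for all $1\le i\le n$, all $1\le r\le m$ and all $r$-dimensional $\Xi$. If $n>m+e$, then $\varphi_1*\dots*\varphi_n$ is (FRS), and its geometric fibers satisfy $\mld(Z)\ge n-m-e$.
\end{thm}

Our last theorem holds for all groups. It is a quantitative form of the conjecture of Aizenbud and Avni \cite[Conjecture 1.6]{GH19}, which was proved in \cite{GH21}. Let $\lambda(\varphi)$ be the infimum of $\lct\I_1(\varphi,\langle\omega\rangle)$ over the non-zero invariant forms $\omega$.

\begin{thm}\label{thm:general}
Let $G$ be arbitrary and let $d_1,\dots,d_n\ge2$ be real numbers.
\begin{enumerate}
\item If $\lambda(\varphi_i)\ge1/(d_i-1)$ for all $i$ and $\sum_i1/d_i>m$, then $\varphi_1*\dots*\varphi_n$ is (FRS). In particular, for $d\ge2$, a convolution of more than $md$ morphisms of contact order at most $d$ is (FRS).
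\item If the $d_i$ are integers and $\sum_i1/d_i\le m$, then there are dominant morphisms $\varphi_i$ to $G$ with $\lambda(\varphi_i)=1/(d_i-1)$ whose convolution is not (FRS).
\end{enumerate}
\end{thm}

It is natural to ask whether Theorem \ref{thm:main} itself holds for all groups. It does not, by Example \ref{ex:heis}. For non-commutative $G$, our results place the optimal number of factors of contact order at most $d$ between $m(d-1)+2$ and $md+1$. We do not determine its exact value.

\subsection{A brief discussion of related results}
Earlier work on this problem goes in three directions.
\begin{enumerate}
\item \textbf{General groups.} Theorem \ref{thm:GH} was extended to all algebraic groups in \cite{GH21}, again with no explicit bound. That paper gives optimal bounds for weaker properties of convolutions of strongly dominant morphisms, such as flatness and normality of the fibers.

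\item \textbf{Jacobian ideals.} Glazer, Hendel and Sodin \cite[Corollary 1.9]{GHS} proved that $\varphi^{*n}$ is (FRS) if $\varphi$ is strongly dominant and $n>1+1/\lct(\J_\varphi)$, where $\J_\varphi$ is the Jacobian ideal. This already gives the bound of Corollary \ref{cor:poly} for \emph{dominant} polynomial maps. Kosov and Zhukova \cite{KZ26} prove a dimension-free estimate with exponent $1/(m(d-1)+1)$ for such maps over $\mathbb R$, and use \eqref{eq:extremal} to show that it is sharp. These results do not apply when $\varphi$ is not dominant. Even for dominant maps, the contact order does not control $\J_\varphi$: the map $(x,x^2+y^k)$ has contact order $2$ and Jacobian ideal $(y^{k-1})$.

\item \textbf{Exponential sums.} For $G=\A^m$, Nguyen \cite[Theorem D]{Ngu23} gave an explicit bound without assuming dominance. He also obtained terminal fibers, conditionally on an averaged form of Igusa's conjecture. When the varieties are cut out by $R$ equations and all degrees are at most $D$, we recall his bound as $n>2m(D^{R+1}-1)$ (this value is not used below). In that setting Theorem \ref{thm:main} applies with $d=D^{R+1}$, and its statement on terminal fibers is unconditional. Note that an argument using only the uniform decay rate $|\xi|^{-1/d}$ of Fourier transforms needs $n>md$. Exact thresholds are known in special cases, such as off-diagonal Gram maps \cite{Xie26}. For the curve $(x,x^2,\dots,x^m)$ with $m\ge2$, Theorem \ref{thm:fine} gives $n>\frac{m(m+1)}2+1$, which matches the convergence exponent in Tarry's problem \cite{ACK04}.
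\end{enumerate}

\subsection{Outline of the proof and structure of the paper}
The proof of Theorem \ref{thm:main} is geometric and uses no Fourier transform. After the preliminaries of Section \ref{sec:prelim}, we reduce in Section \ref{sec:reduction} to an inequality for a divisorial valuation $v$ on $X_1\times\dots\times X_n$. We must split the factors in two, in a way depending on $v$, so that the log discrepancy of $v$ on the second part exceeds the order of the Jacobian ideal of the first. This reduction rests on a valuative counterpart of \cite[Theorem 1.1]{GHS}.

To bound Jacobian ideals we build a minor column by column. Inversion of adjunction controls each step by a log canonical threshold on a single factor, and these thresholds are estimated in Section \ref{sec:local}. (Estimating the Jacobian of a sum of $m$ points is a classical device in harmonic analysis, see e.g.\ \cite{Chr98}.) In Section \ref{sec:jac} a greedy choice of columns proves Theorem \ref{thm:fine} and the case $d\ge3$. For $d=2$ we take two columns from each factor, and we must exclude a case of equality; this is where $m=2$ is exceptional. Theorem \ref{thm:general}(1) is proved in Section \ref{sec:general}. The examples and the corollaries are treated in Section \ref{sec:tight}.

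\subsection{Conventions}
\begin{itemize}
\item Our hypotheses and conclusions are geometric, and are insensitive to extensions of algebraically closed fields. As all the data are defined over a finitely generated field, we assume that $K=\C$. Treating each component of the product separately, we also assume that the $X_i$ are irreducible.
\item $\g$ is the Lie algebra of $G$. We identify $\g^*$ with the right-invariant forms, and write $\varphi^{-1}$ for $x\mapsto\varphi(x)^{-1}$.
\item For a morphism $f:Y\to Y_0$ of smooth varieties, $\J_f$ is the ideal of minors of $df$ of size $\dim Y_0$.
\item We set $[n]=\{1,\dots,n\}$. The unit ideal has threshold $\infty$, and the zero ideal has threshold $0$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Valuations and log discrepancies}
Let $Y$ be a smooth irreducible variety. We denote by $\Val(Y)$ the set of valuations $v=q\cdot\ord_H$ of $\C(Y)$, where $q\ge0$ is an integer and $H$ is a prime divisor on a smooth variety $Y'$ with a birational morphism to $Y$. The trivial valuation is included. The \emph{log discrepancy} of $v$ is the integer
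\[
A(v)=A_Y(v)=q\,(1+\ord_HK_{Y'/Y}).
\]
It is positive unless $v$ is trivial. We use the following standard facts (see \cite[Section 2.3, Lemma 2.45 and the proof of Proposition 5.20]{KM98}).
\begin{enumerate}
\item[(V1)] If $z_1,\dots,z_c$ are regular parameters at the generic point of the center of $v$, then $A(v)\ge\sum v(z_i)$. Monomial valuations in the $z_i$ with positive integer weights belong to $\Val(Y)$, and for them equality holds.
\item[(V2)] If $f:Y\to Y_0$ is a dominant morphism of smooth varieties, the restriction $v|_{Y_0}$ of $v$ to $\C(Y_0)$ lies in $\Val(Y_0)$. If $\dim Y=\dim Y_0$, then $A(v|_{Y_0})=A(v)+v(\J_f)$.
\end{enumerate}

\subsection{Log canonical thresholds and inversion of adjunction}
An ideal $\mathfrak a$ on $Y$ has $\lct(\mathfrak a)\ge c$ if and only if $A(v)\ge c\,v(\mathfrak a)$ for all $v\in\Val(Y)$. The threshold is the minimum of the local thresholds $\lct_y(\mathfrak a)$. These depend only on the analytic germ, satisfy $\lct_y(\mathfrak a)\ge1/\ord_y(\mathfrak a)$, and are lower semicontinuous in holomorphic families \cite{DK01,Mus12}.

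\begin{thm}[{Inversion of adjunction, see \cite[Theorem 1.1 and Corollary 3.2]{EM04}}]\label{thm:IA}
Let $Y$ be a smooth variety.
\begin{enumerate}
\item Let $H\subset Y$ be a smooth divisor with $\lct(\mathfrak a|_H)\ge c$. Then $A(v)\ge v(H)+c\,v(\mathfrak a)$ whenever the center of $v$ meets $H$. In particular, by induction, $\lct_y(\mathfrak a)\ge\lct_y(\mathfrak a|_W)$ for every smooth subvariety $W$ through $y$.
\item Let $Z\subset Y$ be a normal local complete intersection of codimension $m$, with ideal $I_Z$. Then $\mld(Z)$ is the infimum of $A_Y(\ord_H)-m\ord_H(I_Z)$ over the divisors $H$ over $Y$ centered in the singular locus of $Z$.
\end{enumerate}
\end{thm}

The equivalence between rational singularities and $\mld(Z)\ge1$ is \cite[Corollary 5.24]{KM98}.

\section{Reduction of Theorem \ref{thm:main} to a valuative problem}\label{sec:reduction}

\subsection{Log discrepancies on products}
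\begin{lem}\label{lem:product}
Let $Y$ and $X$ be smooth irreducible varieties, let $v\in\Val(Y\times X)$, and set $\delta=A(v)-A(v|_Y)$.
\begin{enumerate}
\item We have $\delta\ge A(v|_X)\ge0$.
\item If $\delta=0$, the center of $v$ has the form $W\times X$.
\item Let $P$ be a projective variety, and let $\mathfrak b$ be an ideal on $P\times X$ whose restriction to every $\{p\}\times X$ has threshold at least $c>0$. Let $\gamma:Y\dashrightarrow P$ be a rational map, and define $v(\mathfrak b)$ using the induced morphism from the spectrum of the valuation ring of $v$ to $P\times X$. Then $c\,v(\mathfrak b)\le\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v|_Y=q\ord_{H_0}$ with $q>0$ and $H_0\subset Y'$. Shrink $Y'$ around the generic point of $H_0$, so that $H_0$ is smooth and supports $K_{Y'/Y}$. If $v|_Y$ is trivial, take instead $Y'$ open in $Y$ and $H_0=\emptyset$. Set $H=H_0\times X$. Then $v$ has a center on $Y'\times X$, and since $v(K_{Y'/Y})=A(v|_Y)-v(H)$, we have
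\begin{equation}\label{eq:delta}
\delta=A_{Y'\times X}(v)-v(H).
\end{equation}

Choose $X'$ and $H_0'$ for $v|_X$ in the same way. Then
\[
\delta-A(v|_X)=A_{Y'\times X'}(v)-v(H_0\times X')-v(Y'\times H_0'),
\]
which is non-negative by (V1). This proves (1). If $\delta=0$, then \eqref{eq:delta} and (V1) show that the center of $v$ on $Y'\times X$ is $H$, or is all of $Y'\times X$ when $H=\emptyset$. This proves (2).

For (3), shrink $Y'$ so that $\gamma$ is a morphism on it, and let $\mathfrak b'$ be the pullback of $\mathfrak b$ to $Y'\times X$. Its restriction to each $\{y\}\times X$ has threshold at least $c$. Hence so do $\mathfrak b'$ and $\mathfrak b'|_H$. Now apply \eqref{eq:delta}, together with Theorem \ref{thm:IA}(1) if $H\neq\emptyset$.
\end{proof}

\begin{lem}\label{lem:jac}
Let $f:Y\to Y_0$ be a dominant morphism of smooth irreducible varieties. Then $A(v|_{Y_0})\le A(v)+v(\J_f)$ for every $v\in\Val(Y)$.
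\end{lem}

\begin{proof}
Choose \'etale coordinates $y_1,\dots,y_k$ near the generic point of the center of $v$. There $\J_f$ is generated by the Jacobian determinants of the maps $(f,(y_i)_{i\in I})$ to $Y_0\times\A^{|I|}$, where $|I|=k-\dim Y_0$. Apply (V2) to the one whose determinant has the least valuation, and then use Lemma \ref{lem:product}(1).
\end{proof}

\subsection{A valuative criterion for the (FRS) property}
\begin{prop}\label{prop:criterion}
Let $X$ be smooth and irreducible, let $\Phi:X\to G$ be dominant, and let $E\ge1$. Suppose that $A(v)-A(v|_G)\ge E$ for every $v\in\Val(X)$ with $v(\J_\Phi)>0$. Then $\Phi$ is (FRS), and its fibers satisfy $\mld(Z)\ge E$.
\end{prop}

\begin{proof}
Let $Z$ be the fiber over $g\in G(\C)$, and let $\Sigma\subseteq Z$ be the set where $\Phi$ is not smooth. If $v$ is centered in $\Sigma$, then $v|_G$ is centered at $g$. Thus $A(v|_G)\ge m\,v(I_Z)$ by (V1), and
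\begin{equation}\label{eq:ambient}
A(v)\ge m\,v(I_Z)+E.
\end{equation}
Let $W$ be a component of $\Sigma$, of codimension $c$ in $X$. Taking $v=\ord_W$ gives $c>m$. Every component of $Z$ has codimension at most $m$, so it is not contained in $\Sigma$, and hence has codimension exactly $m$. It follows that $\Phi$ is flat, and that $Z$ is a local complete intersection with singular locus $\Sigma$.

Since $Z$ is singular along $W$, the image of $I_Z$ in $\m_W/\m_W^2$ has dimension $\rho\le m-1$. Choose regular parameters $z_1,\dots,z_c$ of $\mathcal O_{X,W}$ with $I_Z\subseteq(z_1,\dots,z_\rho)+\m_W^2$. Give the first $\rho$ of them weight $2$, and the others weight $1$. Then \eqref{eq:ambient} yields $c+\rho\ge2m+1$, so $c\ge m+2$. By Serre's criterion $Z$ is normal. Theorem \ref{thm:IA}(2) and \eqref{eq:ambient} now give $\mld(Z)\ge E$.
\end{proof}

\begin{notation}\label{not:aj}
Fix morphisms $\varphi_i:X_i\to G$ for $i\in[n]$. For $S\subseteq[n]$ set $X_S=\prod_{i\in S}X_i$. Given $v\in\Val(X_{[n]})$, let $R_S$ be the valuation ring of $v|_{X_S}$, and set
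\[
a(S)=A(v|_{X_S}).
\]
If $G$ is commutative, let $\J_S$ be the Jacobian ideal of the convolution of the $\varphi_i$ with $i\in S$, and set
\[
j(S)=v(\J_S)\in\mathbb Z_{\ge0}\cup\{\infty\}.
\]
The function $a$ is non-decreasing by Lemma \ref{lem:product}(1). The function $j$ is non-increasing, because the differential of a convolution in a commutative group is obtained by placing the matrices $d\varphi_i$ side by side.
\end{notation}

\begin{cor}\label{cor:criterion}
Let $G$ be commutative, let $\Phi=\varphi_1*\dots*\varphi_n$ be dominant, and let $E>0$. Suppose that for every $v$ with $j([n])>0$ there is a set $S\subseteq[n]$ such that
\[
a([n]\smallsetminus S)\ge j(S)+E.
\]
Then $\Phi$ is (FRS), and its fibers satisfy $\mld(Z)\ge E$.
\end{cor}

\begin{proof}
Set $U=[n]\smallsetminus S$. The morphism $(\Phi,\mathrm{pr}):X_{[n]}\to G\times X_U$ has Jacobian ideal $\J_S\ne0$. Lemmas \ref{lem:jac} and \ref{lem:product}(1) give
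\[
A(v)+j(S)\ge A(v|_{G\times X_U})\ge A(v|_G)+a(U).
\]
So the integer $A(v)-A(v|_G)$ is at least $\lceil E\rceil$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{lem}\label{lem:drop}
If $a(T)>0$, then $a(T\smallsetminus\{i\})\le a(T)-1$ for some $i\in T$.
\end{lem}

\begin{proof}
Otherwise, by Lemma \ref{lem:product}(2), the center of $v|_{X_T}$ is stable under changing any one coordinate. It is then all of $X_T$, so $v|_{X_T}$ is trivial.
\end{proof}

\section{Pullbacks of invariant forms}\label{sec:local}
In this section $G$ is commutative. We use this only through the fact that invariant forms are closed.

\begin{lem}\label{lem:local}
Let $\varphi:X\to G$ have contact order at most $d$, where $d\ge2$, and let $0\ne\Xi\subseteq\g^*$.
\begin{enumerate}
\item We have $\lct\I_1(\varphi,\Xi)\ge1/(d-1)$.
\item If $\dim\Xi\ge2$, then $\lct\I_1(\varphi,\Xi)$ is at least $1/(d-2)$ for $d\ge3$, and at least $2$ for $d=2$.
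\item If $d=2$ and $\dim\Xi\ge3$, then $\lct\I_2(\varphi,\Xi)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal in (1) has order at most $d-1$ at each point. For (2) and (3) we may assume that $\dim\Xi$ is $2$ and $3$ respectively. Fix a point of $X$ and analytic coordinates $x_1,\dots,x_k$ centered at it. Let $L$ be the space of germs $f$ with $f(0)=0$ and $df\in\varphi^*\Xi$. Then $\dim L=\dim\Xi$ and $L\cap\m^{d+1}=0$. The ideal $\I_s$ is generated by the $s\times s$ minors of the Jacobian matrix of a basis of $L$.

By semicontinuity, it is enough to prove the bounds after degenerating $L$. Choose a basis $f_i$ with linearly independent initial forms, of degrees $b_i\le d$. The family $t^{-b_i}f_i(tx)$ degenerates $L$ to the graded space spanned by these forms. The closure of the $\mathrm{GL}_k$-orbit of this space, in a product of Grassmannians, contains a Borel-fixed point. We may therefore assume that $L$ is spanned by a set of monomials of degree at most $d$ which is stable under replacing a factor $x_j$ by $x_i$ with $i<j$.

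In (2), if $L$ contains a monomial of degree less than $d$, then $\I_1$ has order at most $d-2$. Otherwise $L=\langle x_1^d,x_1^{d-1}x_2\rangle$ and $\I_1=x_1^{d-2}(x_1,x_2)$. This ideal has threshold $\min\{\frac1{d-2},\frac2{d-1}\}$, as required.

In (3), either $L$ contains $x_1$ and $x_2$, or it is one of
\[
\langle x_1,x_1^2,x_1x_2\rangle,\qquad\langle x_1^2,x_1x_2,x_2^2\rangle,\qquad\langle x_1^2,x_1x_2,x_1x_3\rangle.
\]
In each case $\I_2$ contains $x_1x_2$, whose threshold is $1$.
\end{proof}

The next lemma says that for $d=2$, few invariant forms have a pullback which vanishes along a divisor.

\begin{lem}\label{lem:family}
Let $\varphi:X\to G$ have contact order at most $2$. Let $B\subseteq\mathbb P(\g^*)$ be an irreducible variety of dimension $b\ge1$ such that $\varphi^*\omega$ vanishes at all points of some prime divisor, for general $[\omega]\in B$. Then $m\ge3b-1$.
\end{lem}

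\begin{proof}
Let $\widehat B\subseteq\g^*\smallsetminus\{0\}$ be the cone over $B$. The locus $\{(\omega,x):(\varphi^*\omega)(x)=0\}$ in $\widehat B\times X$ contains a prime divisor $\mathcal D$ which dominates $\widehat B$. We work analytically near a general point $(\omega_0,x_0)$ of $\mathcal D$. There $\widehat B$ has a parametrization $\omega(z)$, where $z=(z_0,\dots,z_b)$ and $\omega(0)=\omega_0$. By generic smoothness, $\mathcal D=\{u(z,x)=0\}$ with $d_xu\ne0$.

Let $L$ be the space of germs $f$ at $x_0$ with $df\in\varphi^*\g^*$. It has dimension $m+1$, and $L\cap\m^3=0$. A primitive of $\varphi^*\omega(z)$ is constant along $\{u(z,\cdot)=0\}$. Let $f(z,\cdot)\in L$ be the primitive which vanishes there. It depends holomorphically on $z$. Both $f$ and $d_xf$ vanish on $\mathcal D$, so $f=hu^2$. As $L\cap\m^3=0$, the function $h$ is a unit, and we may assume that $f=u^2$.

Denote derivatives in $z_\alpha$ by a subscript $\alpha$. From now on all functions are evaluated at $z=0$, and $D=\{u=0\}$. The functions $f_\alpha=2uu_\alpha$ lie in $L$ and vanish on $D$. They are linearly independent, since the $\omega_\alpha$ are. So the kernel of the restriction of $L$ to $D$ has dimension at least $b+1$.

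The space $L\cap(u^2)$ has dimension at most one, again because $L\cap\m^3=0$. Hence the functions $u_\alpha|_D$ span a space of dimension at least $b$. Their pairwise products span a space of dimension at least $2b-1$, as one sees by comparing initial monomials. Since $f_{\alpha\beta}\in L$ and $f_{\alpha\beta}|_D=2u_\alpha u_\beta|_D$, these products lie in $L|_D$. Thus $m+1\ge(b+1)+(2b-1)$.
\end{proof}

\section{Bounds on Jacobian ideals of convolutions}\label{sec:jac}

\subsection{Adding columns to a minor}
We use Notation \ref{not:aj}; in this subsection $G$ is arbitrary. Choose a frame of the tangent bundle of $X_i$ near the generic point of the center of $v|_{X_i}$. Its images under $d\varphi_i$, right-translated to the identity, are vectors in $\g\otimes R_{\{i\}}$. We call them the \emph{columns of $\varphi_i$}.

For a list $C$ of vectors in $\g\otimes R_{[n]}$, let $v(C)$ be the least valuation of a coordinate of their exterior product. In particular $v(\emptyset)=0$. If $C$ is linearly independent, set
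\[
\ell_s(C,i)=\min v(C,c_1,\dots,c_s)-v(C)\in\mathbb Z_{\ge0}\cup\{\infty\},
\]
where $c_1,\dots,c_s$ range over the columns of $\varphi_i$.

\begin{lem}\label{lem:step}
Let $T\subset[n]$ and $i\notin T$. Let $C$ consist of $m-r$ linearly independent vectors of $\g\otimes R_T$. Suppose that $\lct\I_s(\varphi_i,\Xi)\ge c>0$ for all $r$-dimensional $\Xi\subseteq\g^*$. Then
\[
c\,\ell_s(C,i)\le a(T\cup\{i\})-a(T).
\]
\end{lem}

\begin{proof}
Let $P$ be the Grassmannian of $r$-planes in $\g^*$. Its tautological bundle defines an ideal $\mathfrak b$ on $P\times X_i$ which restricts to $\I_s(\varphi_i,\Xi)$ over each $\Xi$. The annihilator of $C$ defines a rational map $\gamma:X_T\dashrightarrow P$.

Let $Q$ be the quotient of $\g\otimes R_{[n]}$ by the saturation of the span of $C$. Then $v(C,c_1,\dots,c_s)-v(C)$ is the order of the image of $c_1\wedge\dots\wedge c_s$ in the free module $\bigwedge^sQ$. The dual of $Q$ is the $R_{[n]}$-point of $P$ extending $\gamma$. Hence
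\begin{equation}\label{eq:ell}
\ell_s(C,i)=v(\mathfrak b),
\end{equation}
and we apply Lemma \ref{lem:product}(3) to $X_T\times X_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fine}, and of Theorem \ref{thm:main}(1) for $d\ge3$}
For the rest of this section $G$ is commutative.

\begin{prop}\label{prop:greedy}
Assume the bounds on thresholds in Theorem \ref{thm:fine}, and let $U\subseteq[n]$ satisfy $|U|\ge e$. Then $j(U)<\infty$. If $j(U)>0$, then $a(U)\ge j(U)+|U|-e$.
\end{prop}

\begin{proof}
Note that $|U|\ge e\ge m$. We construct sets $U_k\subseteq U$ of size $k$, and lists $C_k$ of $k$ linearly independent columns of the $\varphi_i$ with $i\in U_k$, for $0\le k\le m$. Start with $U_0=\emptyset$ and $C_0=\emptyset$. At step $k$ set
\[
\ell_k=\min_{i\in U}\ell_1(C_{k-1},i).
\]
This is finite, by Lemma \ref{lem:step} applied to any $i\in U\smallsetminus U_{k-1}$. Form $C_k$ by adding a column which attains the minimum. Form $U_k$ by adding the index of its factor or, if that index is already in $U_{k-1}$, any other element of $U$. At the end,
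\[
j(U)\le v(C_m)=\ell_1+\dots+\ell_m<\infty.
\]

Extend the chain $U_k$, one element at a time, up to $U_{|U|}=U$. Set $\delta_k=a(U_k)-a(U_{k-1})$ and $\delta=\min_{k\ge m}\delta_k$. The minimum defining $\ell_k$ was taken over all of $U$. We may therefore apply Lemma \ref{lem:step} to $C_{k-1}$ and $T=U_{k'-1}$, for any $k'\ge k$, and obtain $\ell_k\le e_{m-k+1}\delta_{k'}$. As $e_{m-k+1}\ge1$, this gives
\[
\ell_k\le e_{m-k+1}\min\{\delta_k,\delta\}\le\delta_k+(e_{m-k+1}-1)\delta\qquad(1\le k\le m).
\]
Summing, we find $j(U)\le a(U_m)+(e-m)\delta$. On the other hand, $a(U)\ge a(U_m)+(|U|-m)\delta$. Thus
\[
a(U)-j(U)\ge(|U|-e)\delta.
\]
If $j(U)>0$, then some $\ell_k$ is positive, and so the integer $\delta$ is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
The convolution is dominant, since $j([n])<\infty$ by Proposition \ref{prop:greedy}. Let $v$ satisfy $j([n])>0$. An $m\times m$ minor involves at most $m$ factors, so there is a set $S$ of size $m$ with $j(S)=j([n])$. Its complement $U$ satisfies $j(U)\ge j(S)>0$. By Proposition \ref{prop:greedy}, we have $a(U)\ge j(S)+n-m-e$. Now apply Corollary \ref{cor:criterion}.
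\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) when $d\ge3$ or $m\le2$]
We apply Theorem \ref{thm:fine} and Lemma \ref{lem:local}. If $d\ge3$, take $e_1=d-1$ and $e_r=d-2$ for $r\ge2$, so that $m+e=m(d-1)+1$. If $d=2$ and $m\le2$, take $e_r=1$, so that $m+e=2m$. In both cases $m+e=N(m,d)-1$.
\end{proof}

\subsection{The case $d=2$}
Assume now that $m\ge3$ and that all the $\varphi_i$ have contact order at most $2$. Set $k=\lfloor m/2\rfloor+1$.

\begin{prop}\label{prop:quadratic}
Let $U\subseteq[n]$ have $k$ elements. Then $j(U)\le a(U)$. If $m$ is even and $j(U)>0$, the inequality is strict.
\end{prop}

\begin{proof}
Choose any ordering $i_1,\dots,i_k$ of $U$. Set $U_t=\{i_1,\dots,i_t\}$ and $\delta_t=a(U_t)-a(U_{t-1})$. Write $m=s_1+\dots+s_k$, where
\[
(s_1,\dots,s_k)=\begin{cases}(2,\dots,2,1)&\text{if $m$ is odd},\\(2,\dots,2,1,1)&\text{if $m$ is even}.\end{cases}
\]
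Starting with $C_0=\emptyset$, form $C_t$ by adding $s_t$ columns of $\varphi_{i_t}$ which attain $l_t:=\ell_{s_t}(C_{t-1},i_t)$. When $s_t=2$, the annihilator of $C_{t-1}$ has dimension at least $3$. Lemmas \ref{lem:local} and \ref{lem:step} therefore give $l_t\le\delta_t$ for all $t$, and
\begin{equation}\label{eq:quadratic}
j(U)\le\sum_tl_t\le\sum_t\delta_t=a(U).
\end{equation}

Let $m$ be even, and suppose that $j(U)=a(U)>0$. Then $l_t=\delta_t$ for all $t$. At step $k-1$ the annihilator has dimension $2$, so Lemma \ref{lem:local}(2) gives $2l_{k-1}\le\delta_{k-1}$. Hence $\delta_{k-1}=0$, and this holds for every ordering of $U$. Fix an ordering and set $T=U_{k-1}$. By reordering $T$ we see that $a(T)=a(T\smallsetminus\{i\})$ for all $i\in T$. By Lemma \ref{lem:drop}, $v|_{X_T}$ is trivial.

Since $j(T)\ge j(U)>0$, it follows that $\J_T=0$. So the $m-1$ vectors of $C_{k-1}$ span, over $\C(X_T)$, all the columns of the $\varphi_i$ with $i\in T$. Their annihilator defines a morphism $\gamma:Y\to\mathbb P(\g^*)$ on a dense open set $Y\subseteq X_T$. If $\gamma((x_i)_{i\in T})=[\omega]$, then each $x_i$ is a zero of the non-zero form $\varphi_i^*\omega$. Hence the fibers of $\gamma$ have codimension at least $|T|=m/2$, and $B=\overline{\gamma(Y)}$ has dimension $b\ge m/2$.

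Let $\mathfrak b$ be the ideal on $Y\times X_{i_k}$ generated by the coefficients of $\varphi_{i_k}^*\gamma(y)$. Let $w=v|_{X_U}$. Its center $W\subset Y\times X_{i_k}$ dominates $Y$. By \eqref{eq:ell},
\[
w(\mathfrak b)=l_k=\delta_k=A(w)>0.
\]
Since the contact order is at most $2$, the ideal $\mathfrak b$ contains, near any point of $W$, a function $u$ with non-zero differential. This function is a regular parameter at the generic point of $W$. So (V1) gives
\[
A(w)\ge w(u)+\codim W-1\ge w(\mathfrak b)+\codim W-1.
\]
Thus $W$ is a divisor, and $\varphi_{i_k}^*\omega$ vanishes along a divisor for general $[\omega]\in B$. Lemma \ref{lem:family} gives $m\ge3m/2-1$, that is, $m\le2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) when $d=2$ and $m\ge3$]
Here $n\ge m+2\ge2k$. The convolution is dominant by Proposition \ref{prop:quadratic}. Let $v$ satisfy $j([n])>0$, and choose a set $S$ minimizing $j(S)$ among the sets of size $k$. By Proposition \ref{prop:quadratic}, we have $a(T)>0$ whenever $|T|\ge k$. Using Lemma \ref{lem:drop}, remove $n-2k$ elements from $[n]\smallsetminus S$, one at a time, to obtain a set $U$ of size $k$ with
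\[
a([n]\smallsetminus S)\ge a(U)+n-2k.
\]
If $m$ is odd, then $2k=m+1$ and $a(U)\ge j(U)\ge j(S)$. If $m$ is even, then $2k=m+2$ and $a(U)\ge j(U)+1\ge j(S)+1$. In both cases Corollary \ref{cor:criterion} applies with $E=n-m-1$.
\end{proof}

\section{Convolutions in non-commutative groups}\label{sec:general}
In this section $G$ is arbitrary. The factors can no longer be reordered, so we use Lemma \ref{lem:step} in the given order and finish with an analytic argument.

\begin{lem}\label{lem:block}
If $\psi_1,\dots,\psi_m$ satisfy $\lambda(\psi_i)\ge c>0$, then $\lct(\J_{\psi_1*\dots*\psi_m})\ge c$.
\end{lem}

\begin{proof}
Fix a valuation $v$, and set
\[
M_i=\Ad(\psi_1\cdots\psi_{i-1})\in\mathrm{GL}(\g\otimes R_{[i-1]}).
\]
The columns of the differential of the convolution are the vectors $M_i\xi$, where $\xi$ is a column of $\psi_i$. Suppose that $C$ is a linearly independent list consisting of one such vector for each of the first $i-1$ factors. Lemma \ref{lem:step}, applied to $M_i^{-1}C$ with $T=[i-1]$ and $s=1$, gives a column $\xi$ of $\psi_i$ with
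\[
c\,\bigl(v(C,M_i\xi)-v(C)\bigr)\le a([i])-a([i-1]).
\]
After $m$ steps we obtain a minor of valuation at most $A(v)/c$.
\end{proof}

We use two known results. Let $\Phi:X\to G$ be defined over a finitely generated field $K_0$, with $X$ smooth and absolutely irreducible. A \emph{Schwartz measure} is a smooth compactly supported measure.
\begin{enumerate}
\item[(A1)] \cite[Theorem 3.4]{AA16}. Let $x\in X(K_0)$. Suppose that every finite extension of $K_0$ embeds in a non-Archimedean local field $F$ such that some non-negative Schwartz measure on $X(F)$, not vanishing at $x$, has a pushforward with continuous density. Then $\Phi$ is (FRS) at $x$.
\item[(A2)] \cite[Theorem 1.1]{GHS}. If $\lct(\J_\Phi)\ge c>0$ and $F\supseteq K_0$ is a local field, then the pushforward of any Schwartz measure on $X(F)$ has a density in $L^r$ for all $1\le r<1+c$. (The cited theorem uses the $F$-analytic threshold. A log resolution shows that this is at least the algebraic one.)
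\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Fix a point $x=(x_1,\dots,x_n)$, and a finitely generated field $K_0$ over which $x$ and all the data are defined. Set $g_i=\varphi_i(x_i)$ and replace $\varphi_i$ by $(g_1\cdots g_{i-1})\varphi_i(g_1\cdots g_i)^{-1}$. This preserves $\lambda(\varphi_i)$ and translates the convolution. So we may assume that $\varphi_i(x_i)=1$.

Embed a given finite extension of $K_0$ in a finite extension $F$ of $\mathbb Q_p$, and choose a compact open subgroup $H\le G(F)$. Choose non-negative Schwartz measures $\mu_i$ on $X_i(F)$, not vanishing at $x_i$, such that $\nu_i=(\varphi_i)_*\mu_i$ is supported in $H$. Let $T_i$ be the operator of convolution with $\nu_i$ on $L^2(H)$.

The alternating product $\Pi_i=T_iT_i^*T_i\cdots$, with $m$ terms, is convolution with the pushforward of $\mu_i\times\dots\times\mu_i$ under $\varphi_i*\varphi_i^{-1}*\varphi_i*\cdots$. Inversion exchanges left-invariant and right-invariant forms, so $\lambda(\varphi_i^{-1})=\lambda(\varphi_i)$. By Lemma \ref{lem:block} and (A2), this pushforward lies in $L^r(H)$ for all $1\le r<d_i/(d_i-1)$. Note that $d_i/(d_i-1)\le2$. By the Hausdorff--Young inequality for compact groups \cite{Kun58}, $\Pi_i$ lies in the Schatten class $\mathcal S^q$ for every $q>d_i$. Since $\Pi_i\Pi_i^*=(T_iT_i^*)^m$, we get $T_i\in\mathcal S^q$ for every $q>md_i$.

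By assumption we can choose $q_i>md_i$ with $\sum1/q_i=1$. By H\"older's inequality, $T_1\cdots T_n$ is of trace class. This means that the Peter--Weyl series of $\nu_1*\dots*\nu_n$ converges absolutely and uniformly. So this measure has a continuous density, and (A1) applies.

Finally, contact order at most $d$ implies $\lambda(\varphi)\ge1/(d-1)$, since the relevant ideals have order at most $d-1$ everywhere.
\end{proof}

\begin{example}\label{ex:heis}
Let $G$ be the product of the Heisenberg group and $\mathbb G_a$, that is, $\A^4$ with the law
\[
(a,b,c,t)(a',b',c',t')=(a+a',\,b+b',\,c+c'+ab',\,t+t').
\]
Set $\alpha(u)=(u,0,0,u^2)$, $\beta(y)=(0,y,0,0)$ and $\varphi(u,y)=\alpha(u)\beta(y)=(u,y,uy,u^2)$. The left-invariant forms pull back to the span of $du,\,dy,\,y\,du,\,u\,du$. The right-invariant forms pull back to the span of $du,\,dy,\,u\,dy,\,u\,du$. So $\varphi$ and $\varphi^{-1}$ have contact order at most $2$. The morphism
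\[
(\varphi*\varphi^{-1})^{*3}=\prod_{i=1}^3\alpha(u_i)\beta(y_i-y_i')\alpha(u_i')^{-1}
\]
has $6=N(4,2)$ factors. Its fiber $Z$ over the identity is a cone in $\A^{12}$, and contains the linear space
\[
\Bigl\{u_1'=u_2,\ u_2'=u_3,\ u_3'=u_1,\ \sum_i(y_i-y_i')=0\Bigr\}
\]
of codimension $4$. It also contains $\{u_i=u_i',\ y_i=y_i'\text{ for all }i\}$, which does not lie in that space. So $Z$ is not a normal variety of codimension $4$, and the morphism is not (FRS).
\end{example}

\section{Tightness of the bounds, and morphisms of bounded complexity}\label{sec:tight}

\subsection{Proofs of Theorems \ref{thm:main}(2) and \ref{thm:general}(2)}
Let $G$ be arbitrary. Choose an \'etale map $z:G_0\to\A^m$ on an open neighborhood of $1\in G$ such that $1$ is the only point over $0$. Given a polynomial map $P:\A^k\to\A^m$ with $P(0)=0$, its \emph{lift} is the projection $\varphi:X\to G$, where $X$ is an irreducible neighborhood of $o=(0,1)$ in $\A^k\times_{\A^m}G_0$. For $G=\A^m$ we may take $\varphi=P$.

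Let $\Phi$ be the convolution of the lifts of $P_1,\dots,P_n$, and let $Z$ be its fiber over $1$. Near $(o,\dots,o)$ we have
\begin{equation}\label{eq:law}
z\circ\Phi\equiv\sum_iP_i(x_i)\pmod{\mathfrak p^2},
\end{equation}
where $\mathfrak p$ is generated by the coordinates of all the $P_i(x_i)$. If $\Phi$ is (FRS), then by Theorem \ref{thm:IA}(2),
\begin{equation}\label{eq:necessary}
1\le\mld(Z)\le A(v)-m\,v(I_Z)
\end{equation}
for every $v$ centered in the set of points of $Z$ where $\Phi$ is not smooth.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\varphi$ be the lift of the map $P$ in \eqref{eq:extremal}. At $o$, the initial part of the pullback of a non-zero invariant form is the differential of a non-zero linear combination of the coordinates of $P$. So the condition on the contact order holds at $o$. This condition is open, hence holds everywhere after shrinking $X$.

Let $\Phi=\varphi^{*n}$. Blow up $\{u_1=\dots=u_n=0\}$, and consider the chart $u_1=t$, $u_i=tw_i$ for $i\ge2$. Since $2(d-1)\ge d$, formula \eqref{eq:law} gives
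\[
z\circ\Phi\equiv t^{d-1}(0,h_2,\dots,h_m)\pmod{t^d},\qquad h_j=y_{1j}+\sum_{i\ge2}w_i^{d-1}y_{ij}.
\]
Let $v$ be the order of vanishing along the smooth subvariety $\{t=h_2=\dots=h_m=0\}$. Then $A(v)=m+n-1$ and $v(I_Z)\ge d$. The center of $v$ lies in $\{u_1=\dots=u_n=0\}$, where $d(z_1\circ\Phi)=0$. If $\Phi$ is (FRS), then \eqref{eq:necessary} gives
\[
1\le\mld(Z)\le n-m(d-1)-1.
\]
This proves the claim for $(m,d)\ne(2,2)$. Note that this computation did not use the commutativity of $G$.

Now let $m=d=2$. For general $\kappa$, the lift $\varphi$ of $u\mapsto(u,\kappa u^2)$ has contact order at most $2$ near $o$. Since $G$ is commutative, the fiber of $\varphi*\varphi*\varphi^{-1}*\varphi^{-1}$ over $1$ contains the two surfaces $\{x_1=x_3,\,x_2=x_4\}$ and $\{x_1=x_4,\,x_2=x_3\}$. They intersect, so the fiber is not a normal surface.
\end{proof}

The exception also occurs for convolution powers. Indeed, the last argument applies to $\varphi^{*4}$ for the hyperbola $\varphi(x)=(x,1/x)$ in $\A^2$, because $\varphi(-x)=-\varphi(x)$.

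\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Let $\varphi_i$ be the lift of $(u,y)\mapsto u^{d_i}y$, where $y\in\A^m$. A non-zero invariant form can be written as $\omega=\sum c_j\,dz_j$, where the functions $c_j$ have no common zero. Therefore
\[
\I_1(\varphi_i,\langle\omega\rangle)=u^{d_i-1}\Bigl(u,\sum_jc_j(1)y_j\Bigr).
\]
This ideal has threshold $\min\{\frac1{d_i-1},\frac2{d_i}\}=\frac1{d_i-1}$. Set $M=d_1\cdots d_n$, and let $v$ be the monomial valuation in $u_1,\dots,u_n$ with weights $M/d_i$. The differential of $\Phi$ vanishes on its center. We have $v(I_Z)\ge M$ by \eqref{eq:law}, and $A(v)=M\sum1/d_i\le mM$. So \eqref{eq:necessary} fails.
\end{proof}

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor:poly}]
The map $\varphi$ has contact order at most $d$, and optimality was shown above using \eqref{eq:extremal}. By Theorem \ref{thm:main}, only the case $m=d=2$, $n=4$ remains.

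Suppose that $\varphi$ is dominant. Then $\J_\varphi$ contains a non-zero polynomial of degree at most $2$, so $j(\{i\})\le2a(\{i\})$ for every $v$ and $i$. If $j([4])>0$, choose a singleton $S$ minimizing $j(S)$. Lemma \ref{lem:product}(1) gives $a([4]\smallsetminus S)\ge\frac32j(S)\ge j(S)+\frac12$, and Corollary \ref{cor:criterion} applies.

Otherwise the closure of the image is a curve which is not a line. Restricting $\varphi$ to a general line shows that this curve is a parabola. After an affine change of coordinates $\varphi=(f,f^2)$, and $f$ must have degree one. The fibers of $\varphi^{*4}$ are then products of an affine space with a surface $\{\sum x_i=a,\ \sum x_i^2=b\}\subset\A^4$. Such a surface is a level set of a non-degenerate quadratic form in three variables, so it has rational singularities. All the fibers have codimension $2$, so $\varphi^{*4}$ is flat.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complexity}]
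A component of $X_i$ has dimension at least $m$. By B\'ezout's theorem it has degree at most $D^{D-m}$. The divisor of a non-zero function of degree at most $D$ on it has degree at most $d:=D^{D-m+1}$, and hence multiplicity at most $d$ at each point. So $\varphi_i$ has contact order at most $d$. Since $m\le D^{m-1}$, we have
\[
N(m,d)\le md+1\le D^D+1,
\]
and Theorem \ref{thm:main} applies.

For the last claim, let $X\subset\A^D$ be the curve defined by $x_{j+1}=x_j^D$ for $1\le j<D$, and let $\varphi=x_D^D$. This morphism is isomorphic to $u\mapsto u^{D^D}$, so $\varphi^{*n}$ is not (FRS) for $n=D^D$.
\end{proof}

\end{document}
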